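\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\otimes_{|\pi|}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Projective Fremlin tensor products of Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of Banach lattices whose Fremlin tensor product is a projective Banach lattice. This settles a question recorded by B. de Pagter and A. W. Wickstead, namely whether the Fremlin tensor product of two projective Banach lattices with topological order units is projective. The answer is positive for separable lattices and negative in general, even for lattices of density $\aleph_1$ with a strong unit. In particular, the tensor square of a Banach lattice $P$ is projective if and only if $P$ is projective and its unit ball is the closed solid convex hull of a countable set. We also compute the projectivity constant of $FBL(\N)\fr Q$ for every projective $Q$, and we show that it takes every value in $[1,\infty]$.
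\end{abstract}

\maketitle

\section{Introduction}

A Banach lattice $P$ is projective if every lattice homomorphism from $P$ into a quotient $X/J$ lifts to a lattice homomorphism into $X$, with an arbitrarily small increase of the norm. The notion was introduced, together with free Banach lattices, by de Pagter and Wickstead \cite{dPW}. They showed that free Banach lattices, finite-dimensional Banach lattices and $\ell_1$ are projective. Later, Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez Abell\'an \cite{AMR} proved that $C(K)$ is projective exactly when $K$ is an absolute neighbourhood retract.

\bigskip

Few constructions are known to preserve projectivity. Countable $\ell_1$-sums of projective lattices with topological order units are projective \cite{dPW}, whereas Kania and Niwi\'nski \cite{KN} recently showed that $\R\oplus_\infty\ell_1$ is not even semiprojective. Another natural candidate is the Fremlin tensor product $P\fr Q$ \cite{Fre}, which turns lattice bimorphisms into lattice homomorphisms. De Pagter and Wickstead observed that it can destroy projectivity when one factor has no topological order unit. Their list of open problems \cite[Section 12]{dPW} contains the following question, which they attribute to G. Buskes:
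\begin{quote}
\emph{If $P$ and $Q$ are projective Banach lattices with topological order units, is $P\fr Q$ projective?}
\end{quote}
The results above give a positive answer whenever the tensor product can be identified with a known example. This is the case for two finite-dimensional lattices, for $\ell_1\fr Q=\ell_1(Q)$, and for $C(K)\fr C(L)=C(K\times L)$. To our knowledge, the question has otherwise remained open, even for $P=Q=FBL(\N)$.

\bigskip

In this paper we characterize the projectivity of $P\fr Q$ for arbitrary $P$ and $Q$. What matters is how many positive vectors are needed to compute the norms of the positive functionals. We write $\kappa(P)=1$ if countably many suffice, as they do when $P$ is separable. We say that $P$ has property $(S)$ if these norms can be computed, up to any prescribed relative error, by a sequence in which each term is disjoint from all but finitely many others. Our main result, Theorem \ref{main}, says that for lattices of dimension at least two, $P\fr Q$ is projective if and only if both factors are projective with topological order units and either $\kappa(P)=\kappa(Q)=1$ or one of them has property $(S)$.

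The paper is organized as follows. Section \ref{sec:background} fixes the notation and collects some elementary facts.

In Section \ref{sec:positive} we prove that the conditions are sufficient. We lift the norming vectors first, correcting them with cut-off functions as is customary in lifting problems for Banach lattices \cite{dPW} and $C^*$-algebras \cite{Lor}. Only then do we use the projectivity of the factors, which we apply to two auxiliary lattices.

In Section \ref{sec:negative} we prove that the conditions are necessary. The argument exploits the fact that an element of a free Banach lattice depends on countably many coordinates, so that a lattice homomorphism can be altered on the remaining generators without changing its value at that element. This also yields exact projectivity constants and the counterexamples to the question.

\section{Background and Notation}\label{sec:background}

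All spaces are real, and \emph{homomorphism} means linear lattice homomorphism. We refer to \cite{MN} for the general theory. For a Banach lattice $E$, we denote by $B_E^+$ the positive part of the unit ball $B_E$. Given $0\neq u\in E_+$, the principal ideal $E_u$ is identified, by Kakutani's theorem, with a space $C(K)$ in which $u$ is the constant function $1$. We call $u$ a \emph{topological order unit} if $E_u$ is dense in $E$. In that case, multiplication by $g\in C(K)$ extends to an operator on $E$ which satisfies $|gx|\leq\|g\|_\infty|x|$.

The free Banach lattice $FBL(I)$ over a set $I$ is generated by norm-one vectors $(\delta_i)_{i\in I}$. Every bounded family $(x_i)_{i\in I}$ in a Banach lattice determines a unique homomorphism with $\delta_i\mapsto x_i$, and its norm is $\sup_i\|x_i\|$. The elements of $FBL(I)$ are continuous positively homogeneous functions on $[-1,1]^I$, with $\delta_i(t)=t_i$, and evaluation at $t$ is a homomorphism of norm $\|t\|_\infty$ (see \cite{dPW}). Each element lies in the closed sublattice generated by countably many $\delta_i$, and so it depends on countably many coordinates (cf. \cite[Remark 2.2]{DMRR}). If $\Lambda$ is a positive functional on $FBL(I)$, the universal property applied to the lattice seminorm $\Lambda(|\cdot|)$ gives
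\begin{equation}\label{dualnorm}
\|\Lambda\|=\sup_{i\in I}\Lambda(|\delta_i|).
\end{equation}

The \emph{projectivity constant} $\lambda(P)\in[1,\infty]$ of a Banach lattice $P$ is the infimum of the numbers $\lambda\geq1$ with the following property. For every Banach lattice $X$ and every closed ideal $J\subseteq X$, each homomorphism $T\colon P\To X/J$ lifts to a homomorphism $P\To X$ of norm at most $\lambda\|T\|$. Thus $P$ is projective if and only if $\lambda(P)=1$.

\bigskip

A bilinear map $B\colon P\times Q\To W$ is a \emph{bimorphism} if $B(p,\cdot)$ and $B(\cdot,q)$ are homomorphisms whenever $p,q\geq0$. We need only the following facts about the Fremlin tensor product of two Banach lattices (see \cite[Theorem 1E]{Fre}).
\begin{itemize}
\item $P\fr Q$ is a Banach lattice, $(p,q)\mapsto p\otimes q$ is a bimorphism, $\|p\otimes q\|=\|p\|\|q\|$, and the elementary tensors span a dense subspace.
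\item Every positive bilinear map $B$ from $P\times Q$ into a Banach lattice induces a unique positive operator on $P\fr Q$. This operator has norm $\|B\|$, and it is a homomorphism if $B$ is a bimorphism.
\end{itemize}

For a positive functional $\varphi$ on $E$ and a set $D\subseteq E_+$, put $|\varphi|_D=\sup_{d\in D}\varphi(d)$.

\begin{defn}
Let $E$ be a nonzero Banach lattice. A set $D\subseteq B_E^+$ is \emph{$C$-norming} if $\|\varphi\|\leq C|\varphi|_D$ for every positive $\varphi\in E^*$.
\begin{enumerate}[(i)]
\item We denote by $\kappa(E)\in[1,\infty]$ the infimum of the constants $C$ for which $E$ has a countable $C$-norming set.
\item We say that $E$ has \emph{property $(S)$} if for every $C>1$ there is a $C$-norming sequence $(d_n)$ which is \emph{star-finite}, that is, each $d_n$ is disjoint from all but finitely many $d_m$. Zero terms are allowed.
\end{enumerate}
\end{defn}

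By the Hahn--Banach theorem, $D$ is $C$-norming if and only if its closed solid convex hull contains $C^{-1}B_E$. Hence $\kappa(E)=1$ means that $B_E$ is the closed solid convex hull of a countable set. This holds if $E$ is separable or has property $(S)$. If $(d_n)$ is $C$-norming, then $\sum_n2^{-n}d_n$ is a topological order unit. Finite-dimensional lattices, $C(K)$-spaces and, by \eqref{dualnorm}, the lattices $FBL(n)$ with $n\in\N$ have property $(S)$. So do countable $\ell_1$-sums of lattices with property $(S)$.

We close the section with two lemmas.

\begin{lem}\label{section}
Let $\pi\colon X\To P$ be a contractive homomorphism with dense range such that $\pi(B_X^+)$ is $C$-norming. If $\lambda>\lambda(P)$, then there is a homomorphism $s\colon P\To X$ with $\pi s=\id_P$ and $\|s\|\leq C\lambda$.
\end{lem}

\begin{proof}
The closure $H$ of $\pi(B_X)$ is solid. Indeed, suppose that $|p|\leq|h|$, where $h=\lim\pi x_n$ with $x_n\in B_X$, and write $p=\lim\pi y_n$. Then $p=\lim\pi\big((y_n\wedge|x_n|)\vee(-|x_n|)\big)\in H$. Since $H$ is also convex, it contains $C^{-1}B_P$. By the usual open mapping argument, $\pi$ induces a lattice isomorphism from $X/\ker\pi$ onto $P$ whose inverse has norm at most $C$. We take for $s$ a lifting of this inverse.
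\end{proof}

\begin{lem}\label{product}
Let $W$ be a Banach lattice, let $0\neq w\in W_+$, and identify $W_w$ with $C(L)$.
\begin{enumerate}[(i)]
\item If $M\colon W\To W$ satisfies $0\leq M\leq c\id_W$, then $Mz=(Mw)z$ for every $z\in W_w$.
\item Let $B\colon P\times Q\To W$ be a bimorphism with $B(u,v)=w$, where $u,v\geq0$. Then $B(p,q)=B(p,v)B(u,q)$ for all $p\in P_u$ and $q\in Q_v$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x$ is a real homomorphism on a vector lattice and $0\leq y\leq cx$, then $|y(z)|\leq cx(|z|)=c|x(z)|$, so $y$ is a multiple of $x$. Fix $t\in L$. For (i), apply this to $z\mapsto z(t)$ and $z\mapsto(Mz)(t)$. For (ii), we may assume that $0\leq q\leq cv$, and we apply it to $p\mapsto B(p,v)(t)$ and $p\mapsto B(p,q)(t)$. The multiples are found by evaluating at $w$ and at $u$, respectively.
\end{proof}

\section{Tensor products which are projective}\label{sec:positive}

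This section is devoted to the following result.

\begin{thm}\label{positive}
Let $P$ and $Q$ be nonzero projective Banach lattices.
\begin{enumerate}[(i)]
\item $\lambda(P\fr Q)\leq\kappa(P)\kappa(Q)$. In particular, $P\fr Q$ is projective if $P$ and $Q$ are separable.
\item If $P$ has property $(S)$ and $Q$ has a topological order unit, then $P\fr Q$ is projective.
\end{enumerate}
\end{thm}

We first translate the lifting problem into a problem on continuous functions. Let $u\in P$ and $v\in Q$ be topological order units, let $\rho\colon X\To X/J$ be a quotient map, and let $T\colon P\fr Q\To X/J$ be a homomorphism of norm one. Then $T(u\otimes v)\neq0$. Choose $w\in X_+$ with $\rho w=T(u\otimes v)$ and identify $X_w$ with $C(L)$. The ideal $J\cap X_w$ is uniformly closed, so it consists of the functions vanishing on some closed set $L_0\subseteq L$. Thus $(X/J)_{\rho w}=\rho(X_w)$ is identified with $C(L_0)$, and $\rho$ becomes the restriction map. Define homomorphisms $\alpha\colon P_u\To C(L_0)$ and $\beta\colon Q_v\To C(L_0)$ by
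$$\alpha(p)=T(p\otimes v),\qquad \beta(q)=T(u\otimes q).$$
By Lemma \ref{product},
\begin{equation}\label{factor}
T(p\otimes q)=\alpha(p)\beta(q)\qquad(p\in P_u,\ q\in Q_v).
\end{equation}
In the rest of the section, the norm of a function in $C(L)$ is its norm in $X$. A \emph{cut-off} is a function $g\in C(L)$ with $0\leq g\leq1$ and $g=1$ on $L_0$.

\begin{lem}\label{cutoff}
Given $f_1,\ldots,f_k\in C(L)_+$ and $\eps>0$, there is a cut-off $g$ such that $\|gf_j\|<\|\rho f_j\|+\eps$ for every $j$.
\end{lem}

\begin{proof}
The minimum of finitely many cut-offs is a cut-off, so it suffices to consider a single function $f$. Take $x\in X$ with $\rho x=\rho f$ and $\|x\|<\|\rho f\|+\eps/2$, and put $f'=|x|\wedge f$. Then $0\leq f'\leq f$ and $f'=f$ on $L_0$. For $\eta>0$, the function $g=(f'+\eta)/(f+\eta)$ is a cut-off with $gf\leq f'+\eta$. Hence $\|gf\|\leq\|x\|+\eta\|w\|$, and we take $\eta$ small.
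\end{proof}

The next lemma shows that it is enough to lift two norming sets, with no regard to the linear or lattice relations among their elements. If $O\subseteq L$ is open, $f\in C(L)$ vanishes off $O$ and $g\in C_b(O)$, then $fg$, extended by zero, belongs to $C(L)$.

\begin{lem}\label{lifting}
Suppose that $P$ and $Q$ are projective. Let $(d_i)$ be a $C_1$-norming family contained in $P_u$, let $(e_j)$ be a $C_2$-norming family contained in $Q_v$, and let $O\subseteq L$ be open. Assume that there are $x_i\in C(L)_+$ and $y_j\in C_b(O)_+$ such that, for all $i$ and $j$,
\begin{enumerate}[(a)]
\item $x_i=0$ off $O$, and $x_i=\alpha(d_i)$ on $L_0$;
\item $y_j=\beta(e_j)$ on $O\cap L_0$;
\item $\|x_iy_j\|\leq M$.
\end{enumerate}
Then, for every $\eps>0$, $T$ lifts to a homomorphism into $X$ of norm at most $(1+\eps)^2MC_1C_2$.
\end{lem}

\begin{proof}
Let $V$ be the set of pairs $(p,f)\in P_u\times C(L)$ such that $f=\alpha(p)$ on $L_0$ and
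$$|p|\leq\sum_ic_id_i,\qquad|f|\leq\sum_ic_ix_i$$
for some finitely supported family of scalars $c_i\geq0$. Let $N(p,f)$ be the infimum of $\sum_ic_i$ over all such families. Then $V$ is a vector lattice and $N$ is a lattice seminorm on it. Denote by $\widehat V$ the completion of $V/\ker N$.

The map $(p,f)\mapsto p$ induces a contractive homomorphism $\pi_1\colon\widehat V\To P$. Its range contains the ideal generated by the $d_i$, which is dense. Indeed, if $|p|\leq\sum_ic_id_i$, we may extend $\alpha(p)$ to $L$ by Tietze's theorem and truncate the extension between $\pm\sum_ic_ix_i$. Moreover, $N(d_i,x_i)\leq1$. Lemma \ref{section} therefore gives a homomorphism $s_1\colon P\To\widehat V$ with $\pi_1s_1=\id_P$ and $\|s_1\|\leq(1+\eps)C_1$.

In the same way, the pairs $(e_j,y_j)$ define a lattice $V'$ of pairs $(q,g)\in Q_v\times C_b(O)$ with $g=\beta(q)$ on $O\cap L_0$, and a seminorm $N'$. We obtain homomorphisms $\pi_2\colon\widehat{V'}\To Q$ and $s_2\colon Q\To\widehat{V'}$ with $\pi_2s_2=\id_Q$ and $\|s_2\|\leq(1+\eps)C_2$.

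Now $m\big((p,f),(q,g)\big)=fg$ is a bimorphism from $V\times V'$ into $X$, and $\|fg\|\leq M\,N(p,f)\,N'(q,g)$ by (c). We have $fg=\alpha(p)\beta(q)$ on $O\cap L_0$. The same holds on $L_0\setminus O$, where $\alpha(p)=f=0$. Thus $\rho(fg)=T(p\otimes q)$ by \eqref{factor}. It follows that $m$ extends to a bimorphism $\widehat V\times\widehat{V'}\To X$ of norm at most $M$ with $\rho\,m(\xi,\zeta)=T(\pi_1\xi\otimes\pi_2\zeta)$. The bimorphism $(p,q)\mapsto m(s_1p,s_2q)$ induces the required lifting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Fix $\eps>0$ and a homomorphism $T$ as above.

(i) Let $(d_n)$ and $(e_n)$ be a $C_1$-norming sequence in $P$ and a $C_2$-norming sequence in $Q$. We take $u=\sum_n2^{-n}d_n$, $v=\sum_n2^{-n}e_n$ and $O=L$. By \eqref{factor}, $\alpha(d_n)\beta(e_m)$ has norm at most one in $X/J$.

We choose $x_1,y_1,x_2,y_2,\ldots$ in this order. To obtain $x_n$, take a positive continuous extension of $\alpha(d_n)$ and multiply it by a cut-off, given by Lemma \ref{cutoff}, so that $\|x_ny_m\|<1+\eps$ for all $m<n$. Then choose a positive extension $y_n$ of $\beta(e_n)$ in the same manner, so that $\|x_my_n\|<1+\eps$ for all $m\leq n$. Lemma \ref{lifting} now gives a lifting of norm at most $(1+\eps)^3C_1C_2$.

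(ii) Let $(d_n)$ be a star-finite $(1+\eps)$-norming sequence in $P$, put $u=\sum_n2^{-n}d_n$, and let $v$ be a topological order unit of $Q$. Take extensions $z_n\in C(L)$ of $\alpha(d_n)$ with $0\leq z_n\leq2^n$, and set
$$x_n=\Big(z_n-\sum_{m:\ d_m\wedge d_n=0}4^{n-m}z_m\Big)^+.$$
The series converges uniformly, and $x_n=\alpha(d_n)$ on $L_0$. Put $O_n=\{x_n>0\}$. If $d_m\wedge d_n=0$, then $4^{-n}z_n>4^{-m}z_m$ on $O_n$, and the opposite inequality holds on $O_m$. Hence $O_m\cap O_n=\emptyset$. So each $O_n$ meets only finitely many $O_m$, and $h=\sum_nx_n$ is continuous and strictly positive on $O=\bigcup_nO_n$.

The set $B_Q^+\cap Q_v$ is $1$-norming. Given $e$ in this set, take a positive extension $z\in C(L)$ of $\beta(e)$ and cut-offs $g_n$ with $\|g_nx_nz\|<1+\eps$. Let $g_m'$ be the minimum of the finitely many $g_n$ with $O_n\cap O_m\neq\emptyset$, with $g'_m=1$ if $O_m$ is empty. Define
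$$y_e=z\sum_m\frac{x_m}{h}\,g_m'\in C_b(O).$$
Then $y_e=\beta(e)$ on $O\cap L_0$. On $O_n$ only the indices $m$ with $O_m\cap O_n\neq\emptyset$ contribute, so $y_e\leq g_nz$ there. Therefore $\|x_ny_e\|<1+\eps$ for every $n$, and Lemma \ref{lifting} gives a lifting of norm at most $(1+\eps)^4$.
\end{proof}

\section{Tensor products which are not projective}\label{sec:negative}

We now show that Theorem \ref{positive} accounts for all projective Fremlin tensor products. Since $\R\fr Q=Q$, factors of dimension one may be left out. The following theorem is obtained by combining Theorem \ref{positive} with Lemma \ref{factors}, Theorem \ref{constants} and Proposition \ref{starfinite} below.

\begin{thm}\label{main}
Let $P$ and $Q$ be Banach lattices of dimension at least two. Then $P\fr Q$ is projective if and only if $P$ and $Q$ are projective, both have topological order units, and at least one of the following conditions holds:
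\begin{enumerate}[(i)]
\item $\kappa(P)=\kappa(Q)=1$;
\item $P$ or $Q$ has property $(S)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{squares}
For a nonzero Banach lattice $P$, the following are equivalent:
\begin{enumerate}[(i)]
\item $P\fr P$ is projective;
\item $FBL(\N)\fr P$ is projective;
\item $P$ is projective and $B_P$ is the closed solid convex hull of a countable set.
\end{enumerate}
\end{cor}

We begin with the conditions which concern each factor separately. Part (ii) of the next lemma extends the observation from \cite{dPW} mentioned in the Introduction, and its proof uses Bockstein's separation argument \cite{Boc}.

\begin{lem}\label{factors}
Let $P$ and $Q$ be nonzero Banach lattices with $\lambda(P\fr Q)<\infty$.
\begin{enumerate}[(i)]
\item $\lambda(P)\leq\lambda(P\fr Q)$.
\item If $\dim P\geq2$, then $Q$ has a topological order unit.
\end{enumerate}
\end{lem}

\begin{proof}
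Put $Z=P\fr Q$ and $I=B_P^+\times B_Q^+$. Let $\pi\colon FBL(I)\To Z$ be the homomorphism with $\pi\delta_{(p,q)}=p\otimes q$. The tensors $p\otimes q$ with $(p,q)\in I$ form a $1$-norming set, so Lemma \ref{section} gives a homomorphism $s$ with $\pi s=\id_Z$. In particular, real homomorphisms separate the points of $Z$. By restriction to $P\otimes q$ and $p\otimes Q$, the same is true of $P$ and $Q$.

(i) Take a real homomorphism $y$ on $Q$ of norm one, and $q\geq0$ with $y(q)=1$ and $\|q\|<1+\eps$. Given a homomorphism $T\colon P\To X/J$, lift $T\circ(\id\otimes y)$ and compose the lifting with $p\mapsto p\otimes q$. This gives $\lambda(P)\leq(1+\eps)\lambda(Z)$.

(ii) Take disjoint nonzero $p_1,p_2\in P_+$. Since $p_1\otimes q$ and $p_2\otimes q'$ are disjoint for all $q,q'\geq0$, the open sets
$$U_k=\bigcup_{q\in Q_+}\big\{t\in[-1,1]^I:\ s(p_k\otimes q)(t)>0\big\}\qquad(k=1,2)$$
are disjoint. By the countable chain condition, each $U_k$ contains a dense subset $W_k$ which is a countable union of basic open sets. Let $I_0\subseteq I$ be a countable set of coordinates which determines $W_1$ and $W_2$. The projections of $W_1$ and $W_2$ to $[-1,1]^{I_0}$ are open and disjoint, and they are dense in the projections of $U_1$ and $U_2$. Hence the latter, being open, are disjoint too. Fix $k$ such that the projection of $U_k$ does not contain $0$. Let $R$ be the endomorphism of $FBL(I)$ which sends $\delta_i$ to $0$ for $i\in I_0$ and fixes the other generators. Then $Rs(p_k\otimes q)=0$ for every $q\in Q_+$.

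Let $J$ be the closed ideal of $Q$ generated by the second coordinates of the elements of $I_0$. Take a real homomorphism $x$ on $P$ with $x(p_k)=1$. Let $\theta\colon FBL(I)\To Q/J$ be the composition of $(x\otimes\id)\pi$ with the quotient map. Then $\theta R=\theta$, and so $q+J=\theta s(p_k\otimes q)=0$ for every $q\in Q_+$. Thus $Q=J$ is generated, as a closed ideal, by countably many positive vectors. A suitable weighted sum of them is a topological order unit.
\end{proof}

We fix some notation for the next two results and for the proof of Proposition \ref{starfinite}. Let $u\in B_P^+$ and $v\in B_Q^+$ be topological order units, identify $P_u$ with $C(K)$, and put
$$Z=P\fr Q,\qquad\cA=B_P^+\cap P_u,\qquad\cB=B_Q^+\cap Q_v.$$
Let $\pi\colon FBL(\cA\times\cB)\To Z$ be given by $\pi\delta_{(p,q)}=p\otimes q$. For a finite number $\lambda>\lambda(Z)$, Lemma \ref{section} provides a homomorphism $s$ with $\pi s=\id_Z$ and $\|s\|<\lambda$.

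Call a countable set $A\subseteq\cA$ \emph{saturated} if $u\in A$ and, for every $a\in A$, the vector $s(a\otimes v)$ lies in the closed sublattice generated by $\{\delta_i:i\in A\times\cB\}$. Every countable subset of $\cA$ is contained in a saturated set, and countable unions of saturated sets are saturated.

All our obstructions come from the following estimate.

\begin{lem}\label{key}
Let $0<\kappa<\kappa(Q)$ and let $A$ be saturated. Let $T_n\colon P\To P$ be uniformly bounded homomorphisms with $T_na\to a$ for every $a\in A$. Then there are $g_n\in P$ with $0\leq g_n\leq u$ and $\|u-g_n\|\to0$ such that
\begin{equation}\label{keyineq}
\sum_{n=1}^N\varphi_n(g_na)\leq\lambda\max\bigg\{\frac1\kappa\Big\|\sum_{n=1}^N\varphi_n\Big\|,\ \Big\|\sum_{n=1}^NT_n^*\varphi_n\Big\|\bigg\}
\end{equation}
for all $a\in A$, $N\in\N$ and positive $\varphi_1,\ldots,\varphi_N\in P^*$.
\end{lem}

\begin{proof}
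Choose a countable set $D\subseteq\cB$ such that all the vectors $s(a\otimes v)$, $a\in A$, lie in the closed sublattice generated by $\{\delta_i:i\in A\times D\}$. Since $D$ is not $\kappa$-norming, there is a positive $\psi\in Q^*$ with $\|\psi\|=1$ and $|\psi|_D<1/\kappa$. Take $b\in\cB$ with $\psi(b)>\|s\|/\lambda$. Define homomorphisms $R_n\colon FBL(\cA\times\cB)\To Z$ by
$$R_n\delta_{(p,q)}=\begin{cases}p\otimes q&\text{if }(p,q)\in A\times D,\\ T_np\otimes q&\text{otherwise,}\end{cases}$$
and put $S_n=R_ns$. By the choice of $D$,
\begin{equation}\label{fixed}
S_n(a\otimes v)=a\otimes v\qquad(a\in A).
\end{equation}
This applies in particular to $a=u$. As $b\in Q_v$, the positive vector $h_n=(\id\otimes\psi)S_n(u\otimes b)$ belongs to $P_u$.

\medskip
\noindent\textbf{Step 1}: $h_n\to\psi(b)u$ in $P$.
\medskip

The homomorphisms $R_n$ and $(T_n\otimes\id)\pi$ are uniformly bounded, and their difference tends to zero at every generator. The vectors at which it tends to zero form a closed sublattice, so it tends to zero everywhere. Evaluating at $s(u\otimes b)$, we get $S_n(u\otimes b)-T_nu\otimes b\to0$. Hence $S_n(u\otimes b)\to u\otimes b$, and it remains to apply $\id\otimes\psi$.

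\medskip
\noindent\textbf{Step 2}: $(\id\otimes\psi)S_n(a\otimes b)=h_na$ for every $a\in A$.
\medskip

Let $M_a\colon P\To P$ be multiplication by $a\in C(K)$. Then $0\leq M_a\otimes\id\leq\|a\|_\infty\id_Z$, and this operator maps $u\otimes v$ to $a\otimes v$. We apply Lemma \ref{product} in the principal ideal $Z_{u\otimes v}$, to this operator and to the bimorphism $(p,q)\mapsto S_n(p\otimes q)$. In view of \eqref{fixed}, we obtain
$$S_n(a\otimes b)=(a\otimes v)\,S_n(u\otimes b)=(M_a\otimes\id)S_n(u\otimes b).$$
The assertion follows because $(\id\otimes\psi)(M_a\otimes\id)=M_a(\id\otimes\psi)$.

\medskip
\noindent\textbf{Step 3}: The vectors $g_n=(h_n/\psi(b))\wedge u$ have the required properties.
\medskip

By Step 1, $g_n\to u$. Consider the positive functional $\Lambda=\sum_{n\leq N}(\varphi_n\otimes\psi)R_n$ on $FBL(\cA\times\cB)$. If $(p,q)\in A\times D$, then
$$\Lambda(|\delta_{(p,q)}|)=\psi(q)\sum_{n\leq N}\varphi_n(p)\leq\frac1\kappa\Big\|\sum_{n\leq N}\varphi_n\Big\|.$$
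For the other pairs,
$$\Lambda(|\delta_{(p,q)}|)=\psi(q)\sum_{n\leq N}\varphi_n(T_np)\leq\Big\|\sum_{n\leq N}T_n^*\varphi_n\Big\|.$$
By \eqref{dualnorm}, $\|\Lambda\|$ is at most the maximum in \eqref{keyineq}. Finally, Step 2 gives
$$\psi(b)\sum_{n\leq N}\varphi_n(g_na)\leq\sum_{n\leq N}\varphi_n(h_na)=\Lambda\big(s(a\otimes b)\big)\leq\|s\|\,\|\Lambda\|,$$
and $\|s\|/\psi(b)<\lambda$.
\end{proof}

The homomorphisms $T_n$ are supplied by the projectivity of $P$. Suppose that $P$ is projective and fix $\eps>0$. By Lemma \ref{section}, the homomorphism $FBL(\cA)\To P$ given by $\delta_p\mapsto p$ has a homomorphic right inverse $\sigma$ with $\|\sigma\|\leq1+\eps$. For a finite set $F\subseteq\cA$, let $\pi_F\colon FBL(\cA)\To P$ send $\delta_p$ to $p$ if $p\in F$ and to $0$ otherwise, and put $T_F=\pi_F\sigma$. Then $\|T_F\|\leq1+\eps$, and $T_Fp\to p$ for every $p\in P$ as $F$ runs through the directed set of finite subsets of $\cA$. Moreover, \eqref{dualnorm} gives
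\begin{equation}\label{truncation}
\Big\|\sum_{n=1}^NT_{F_n}^*\varphi_n\Big\|\leq(1+\eps)\sup_{p\in\cA}\ \sum_{n\leq N:\ p\in F_n}\varphi_n(p)
\end{equation}
for all finite sets $F_n\subseteq\cA$ and positive functionals $\varphi_n$.

\begin{prop}\label{jump}
Suppose that $P$ is projective and $\lambda(Z)<\infty$. Let $c,r,t>0$. Assume that for every finite $F\subseteq\cA$ there are $\varphi\in B_{P^*}^+$ and $a\in\cA$ with
$$a\leq cu,\qquad\varphi(a)\geq t,\qquad|\varphi|_F\leq r.$$
Then $t\leq\lambda(Z)\max\{r,1/\kappa(Q)\}$.
\end{prop}

\begin{proof}
Fix $\lambda>\lambda(Z)$, $0<\kappa<\kappa(Q)$ and $\eps>0$. We construct saturated sets $A_1\subseteq A_2\subseteq\cdots$, each with a fixed enumeration, starting from an arbitrary $A_1$. Given $A_1,\ldots,A_n$, choose a finite set $F_n$ such that $\|T_{F_n}p-p\|<1/n$ whenever $p$ is among the first $n$ elements of one of these sets. Take $\varphi_n$ and $a_n$ for $F_n$ as in the hypothesis, and let $A_{n+1}$ be a saturated set containing $A_n\cup\{a_n\}$.

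Lemma \ref{key} applies to $A=\bigcup_nA_n$ and $T_n=T_{F_n}$. We use \eqref{keyineq} with a single nonzero functional, together with \eqref{truncation}, to get
$$\varphi_n(g_na_n)\leq\lambda\max\{1/\kappa,(1+\eps)r\}.$$
On the other hand, $0\leq a_n-g_na_n\leq c(u-g_n)$, so $\varphi_n(g_na_n)\geq t-c\|u-g_n\|$. We let $n\to\infty$, and then $\lambda\to\lambda(Z)$, $\kappa\to\kappa(Q)$ and $\eps\to0$.
\end{proof}

\begin{thm}\label{constants}
Let $P$ and $Q$ be nonzero projective Banach lattices. Then
\begin{enumerate}[(i)]
\item $\min\{\kappa(P),\kappa(Q)\}\leq\lambda(P\fr Q)\leq\kappa(P)\kappa(Q)$;
\item $\lambda(FBL(\N)\fr Q)=\kappa(Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper estimates follow from Theorem \ref{positive}. For the lower estimates we may assume that the projectivity constant in question is finite.

(i) Let $1<\theta<\min\{\kappa(P),\kappa(Q)\}$; if there is no such $\theta$, there is nothing to prove. Both factors then have dimension at least two, so they have topological order units by Lemma \ref{factors}. Fix $0<t<1$ and put $r=1/\theta$.

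We claim that the hypothesis of Proposition \ref{jump} holds for some $c\in\N$. Otherwise, for every $c\in\N$ it fails for some finite set $F_c$. The countable set $D=\bigcup_cF_c$ is not $\theta$-norming, so there is a positive $\varphi$ with $\|\varphi\|=1$ and $|\varphi|_D<r$. Take $a\in\cA$ with $\varphi(a)\geq t$. Then $a\leq cu$ for some $c\in\N$, which contradicts the choice of $F_c$. This proves the claim. Hence $t\leq\lambda(P\fr Q)/\theta$, and (i) follows.

(ii) By Lemma \ref{factors}, $Q$ has a topological order unit. Take $P=FBL(\N)$ and $u=\sum_n2^{-n}|\delta_n|$, and fix $0<r<1$. For $n\geq2$ put
$$a_n=|\delta_n|\wedge\tfrac2r|\delta_1|\leq\tfrac4ru.$$
Let $\varphi_n$ be the evaluation at the point $\mathbf 1_{\{n\}}+\frac r2\mathbf 1_{\{1\}}$ of $[-1,1]^\N$. Then $\|\varphi_n\|=1$ and $\varphi_n(a_n)=1$. By continuity, $\varphi_n(p)\to p(\frac r2\mathbf 1_{\{1\}})\leq r/2$ for every $p\in\cA$. So Proposition \ref{jump} applies with $t=1$ and $c=4/r$, and we let $r\to0$.
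\end{proof}

One case of Theorem \ref{main} remains, in which exactly one factor satisfies $\kappa=1$. Here we use Lemma \ref{key} with many functionals at once.

\begin{prop}\label{starfinite}
Suppose that $P\fr Q$ is projective, that $Q$ has a topological order unit, and that $\kappa(P)=1<\kappa(Q)$. Then $P$ has property $(S)$.
\end{prop}

\begin{proof}
The lattice $P$ has a topological order unit $u\in B_P^+$, and it is projective by Lemma \ref{factors}. Fix $1<\kappa<\kappa(Q)$ and $\eps>0$ so small that $(1+\eps)/\kappa<1-2\eps$, and put $\lambda=1+\eps$.

Replacing each element $d$ of a countable $1$-norming set by the vectors $d\wedge mu$, $m\in\N$, we obtain a countable $1$-norming subset of $\cA$. Let $A$ be a saturated set containing it. Choose nonempty finite sets $F_1\subseteq F_2\subseteq\cdots\subseteq\cA$ such that $T_{F_n}a\to a$ for every $a\in A$. Let $g_n\in C(K)$ be given by Lemma \ref{key} for $T_n=T_{F_n}$. Put $O_n=\{g_n>1-2\eps\}$ and $\xi_1=1$, and for $n\geq2$ put
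$$\xi_n=\min\Big\{1,\ \eps^{-1}\big(1-\eps-\max_{m<n}g_m\big)^+\Big\}.$$
Then $\xi_n=1$ off $\bigcup_{m<n}O_m$, and $\xi_n=0$ on $\{g_m\geq1-\eps\}$ for each $m<n$.

\medskip
\noindent\textbf{Claim}: The set $D'=\{\xi_np:n\in\N,\ p\in F_n\}$ is $C$-norming, where $C=(1+\eps)^2/(1-2\eps)$.
\medskip

Let $\varphi\in P^*$ be positive, and regard its restriction to $P_u=C(K)$ as a Radon measure on $K$. Let $\varphi_n$ be the restriction of this measure to $O_n\setminus\bigcup_{m<n}O_m$. Since $0\leq\varphi_n\leq\varphi$ on $P_u$, it extends to a positive functional on $P$. Put $\Phi_N=\sum_{n\leq N}\varphi_n$. We have
$$\varphi(K\setminus O_n)\leq\frac{\varphi(u-g_n)}{2\eps}\To0,$$
so $\Phi_N\to\varphi$ pointwise on $P_u$, and $\|\varphi\|\leq\sup_N\|\Phi_N\|$.

Let $p\in\bigcup_nF_n$, and let $k$ be the least index with $p\in F_k$. The measures $\varphi_n$ with $n\geq k$ are carried by the set where $\xi_k=1$. Hence $\sum_{n\geq k}\varphi_n(p)\leq\varphi(\xi_kp)\leq|\varphi|_{D'}$. Also, $\varphi_n(g_na)\geq(1-2\eps)\varphi_n(a)$ for every $a\in A$. As $A$ is $1$-norming, \eqref{keyineq} and \eqref{truncation} yield
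$$(1-2\eps)\|\Phi_N\|\leq(1+\eps)\max\big\{\|\Phi_N\|/\kappa,\ (1+\eps)|\varphi|_{D'}\big\}.$$
By the choice of $\eps$, this forces $\|\Phi_N\|\leq C|\varphi|_{D'}$, and the claim is proved.

\medskip

It remains to make $D'$ star-finite. Put $\chi_m=\eps^{-1}(g_m-1+\eps)^+$. Then $0\leq\chi_m\leq1$, and $\chi_m\xi_n=0$ whenever $n>m$. Since $1-\chi_m\leq(1-g_m)/\eps$, we have $\chi_mp\to p$ in $P$ for every $p\in P_u$. For each pair $(n,p)$ with $p\in F_n$, choose $m(n,p)$ so that
$$d_{n,p}=\chi_{m(n,p)}\,\xi_n\,p\qquad\text{satisfies}\qquad\|\xi_np-d_{n,p}\|\leq\eps.$$
The vector $d_{n,p}$ is disjoint from $d_{n',p'}$ whenever $n'>m(n,p)$, which excludes only finitely many pairs $(n',p')$. So the countable family $D=(d_{n,p})$ is star-finite. By the claim, $\|\varphi\|\leq C(|\varphi|_D+\eps\|\varphi\|)$ for every positive $\varphi$. Thus, for small $\eps$, the family $D$ is $C/(1-C\eps)$-norming, and this constant tends to $1$ as $\eps\to0$.
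\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{squares}]
The conditions of Theorem \ref{main} are sufficient by Theorem \ref{positive}. Conversely, let $P\fr Q$ be projective. By Lemma \ref{factors} and symmetry, both factors are projective and have topological order units. If (i) fails, we may assume that $\kappa(Q)>1$. Then $\kappa(P)=1$ by Theorem \ref{constants}(i), and $P$ has property $(S)$ by Proposition \ref{starfinite}. The corollary follows from Lemma \ref{factors}(i) and Theorem \ref{constants}.
\end{proof}

To answer the question from the Introduction, we still need projective lattices with a topological order unit and $\kappa>1$.

\begin{example}\label{example}
Let $\Gamma$ be a set of cardinality $\aleph_1$ with $0\notin\Gamma$, and let $(c_\gamma)_{\gamma\in\Gamma}$ be numbers in $[1,\infty)$. In $FBL(\Gamma\cup\{0\})$ consider
$$v=|\delta_0|,\qquad q_\gamma=|\delta_\gamma|\wedge c_\gamma|\delta_0|\quad(\gamma\in\Gamma),$$
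and let $Q$ be the closed sublattice generated by these vectors. The homomorphism $R$ given by $R\delta_0=v$ and $R\delta_\gamma=q_\gamma$ is contractive, and it fixes $v$ and every $q_\gamma$. So $R$ is a projection onto $Q$, and $Q$ is projective. Moreover, $v$ is a topological order unit of $Q$, and $Q$ has density at most $\aleph_1$.

Suppose that $c_\gamma=c$ for uncountably many $\gamma$. Then $\kappa(Q)\geq c$. Indeed, the elements of a countable set $D\subseteq B_Q^+$ depend on countably many coordinates. Choose $\gamma$ outside these coordinates with $c_\gamma=c$, and let $\psi$ be the evaluation at $\mathbf 1_{\{\gamma\}}+\frac1c\mathbf 1_{\{0\}}$. Then $\psi(q_\gamma)=1$, while $\psi(d)=d(\frac1c\mathbf 1_{\{0\}})\leq1/c$ for every $d\in D$.

If $c_\gamma=c$ for all $\gamma$, we denote the lattice by $Q_c$. In this case $(Rf)(t)=f(\tilde t)$, where $\tilde t_0=|t_0|$ and $\tilde t_\gamma=|t_\gamma|\wedge c|t_0|$. Since $\|\tilde t\|_\infty\leq c|t_0|$, every $f\in Q_c$ satisfies $|f|\leq c\|f\|v$. Hence $v$ is a strong unit, $\{v\}$ is $c$-norming, and $\kappa(Q_c)=c$.

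If every positive integer occurs uncountably often among the $c_\gamma$, we denote the lattice by $Q_\infty$. Then $\kappa(Q_\infty)=\infty$.
\end{example}

\begin{cor}
The lattices $Q_c$, $1\leq c\leq\infty$, are projective and have topological order units, which are strong units when $c<\infty$. They satisfy
$$\lambda(FBL(\N)\fr Q_c)=c\qquad\text{and}\qquad\lambda(Q_c\fr Q_c)\geq c.$$
In particular, neither tensor product is projective when $c>1$.
\end{cor}

\begin{proof}
Combine Example \ref{example} with Theorem \ref{constants}.
\end{proof}

\bigskip

To sum up, the question has a positive answer for separable lattices and a negative answer from density $\aleph_1$ on, and Theorem \ref{main} decides it for every pair. When $P\fr Q$ is not projective, Theorem \ref{constants} gives its projectivity constant if one factor is $FBL(\N)$ and the other is projective. We do not know a formula for this constant for two arbitrary projective factors.

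\end{document}
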